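\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsbsy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Cp}{{\rm C}_{\mathfrak{p}}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\begin{document}

\begin{center}
{\Large\bf A direct solution to the $\boldsymbol{L_p}$ Minkowski problem\\[3pt]
for electrostatic $\mathfrak{p}$-capacity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 20pt

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} We give a short proof of the theorem of Zou and Xiong on the $L_p$
Minkowski problem for $\fp$-capacity, for all $p>1$ and $1<\fp<n$. A single maximization
treats discrete and general measures together. An explicit test function, whose level
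sets are $L_p$ parallel bodies, shows that the maximizer has interior points. This step
uses only the definition of capacity, and is the same for every $\fp$ and every possible
dimension of the maximizer.
\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\Rn$, $n\ge2$, with origin $o$, closed unit ball $B$ and unit sphere $\Sn$.
A compact convex set $K$ is called a \emph{convex body} if it has interior points. Its
support function is $h_K(\xi)=\max_{x\in K}x\cdot\xi$. Many functionals of convex bodies
have a measure on $\Sn$ as their first variation, and the corresponding Minkowski problem
is to decide which measures occur in this way.

\subsection{Surface area measure and the Minkowski problems for volume}

The first variation of the volume $V$ is the \emph{surface area measure}
\[S(K,\omega)=\Hn({\rm g}_K^{-1}(\omega)),\qquad \omega\subseteq\Sn\ \text{Borel},\]
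where the outer unit normal ${\rm g}_K$ is defined $\Hn$-almost everywhere on $\partial K$.
These measures were characterized by Minkowski, Aleksandrov, and Fenchel and Jessen; see
\cite{Schneider}. Lutwak \cite{Lutwak} posed the problem for the $L_p$ surface area measure
$h_K^{1-p}dS(K,\cdot)$. Its solution for $p>1$ and general data is due to Chou and Wang
\cite{CW} and to Hug, Lutwak, Yang and Zhang \cite{HLYZ}. The origin may lie on the
boundary of the solution, and for this reason the factor $h_K^{p-1}$ is put on the side of
the given measure.

\subsection{$\fp$-capacitary measure and the Minkowski problem for $\fp$-capacity}

Let $1<\fp<n$. A compact set $E\subset\Rn$ has \emph{$\fp$-capacity}
\[\Cp(E)=\inf\Big\{\int_{\Rn}|\nabla u|^{\fp}dx:\ u\in C_c^\infty(\Rn),\ u\ge\chi_E\Big\}.\]
For a convex body $K$ with $\fp$-equilibrium potential $U$, the \emph{$\fp$-capacitary
measure} is the finite measure
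\[\mu_\fp(K,\omega)=\int_{{\rm g}_K^{-1}(\omega)}|\nabla U|^{\fp}\,d\Hn .\]
Up to the factor $\fp-1$, it is the first variation of $\Cp$. This was proved by Jerison
\cite{Jerison} for $\fp=2$, and by Colesanti, Nystr\"om, Salani, Xiao, Yang and Zhang
\cite{CNSXYZ} in general. The Minkowski problem for $\mu_\fp$ was treated in
\cite{Jerison,CJL} for $\fp=2$, in \cite{CNSXYZ} for $1<\fp<2$, and by Akman, Gong,
Hineman, Lewis and Vogel \cite{AGHLV} for all $1<\fp<n$.

\subsection{The $\boldsymbol{L_p}$ Minkowski problem for $\fp$-capacity}

For $K$ with $o\in{\rm int}\,K$, Zou and Xiong \cite{ZX1} introduced the measure
$d\mu_{p,\fp}(K,\cdot)=h_K^{1-p}d\mu_\fp(K,\cdot)$ and raised the following question.

\vskip 8pt\noindent
\textbf{$\boldsymbol{L_p}$ Minkowski problem for $\fp$-capacity.} \emph{Which finite Borel
measures on $\Sn$ are of the form $\mu_{p,\fp}(K,\cdot)$, and is $K$ determined by its
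measure?}
\vskip 8pt

For $p>1$, they answered it in \cite{ZX1} for discrete measures when $1<\fp<n$, and for
general measures when $1<\fp\le2$. The journal version \cite{ZX2} covers all $1<\fp<n$, as
does the work of Hong, Ye and Zhang \cite{HYZ}. Liu and Sheng \cite{LS} gave another proof
by a curvature flow.

The central difficulty is that a set without interior points can have positive capacity.
The proofs in \cite{ZX1,HYZ} solve the discrete problem first, approximate the given
measure, and then have to show that the resulting polytopes do not collapse. In \cite{ZX1}
there is one argument for limits of dimension $n-1$ and another for lower dimensions, and
the second needs $\fp\le2$. For $p=1$ and general $\fp$, collapse is excluded in
\cite{AGHLV} by fine estimates for equilibrium potentials near lower-dimensional sets.

\subsection{Main results}

Write $\mathcal M$ for the set of finite Borel measures on $\Sn$ that are not concentrated
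on any closed hemisphere. We prove the following statements. They contain Theorems
1.1--1.4 of \cite{ZX1}, without the restriction $\fp\le2$.

\begin{theorem}\label{main}
Suppose $1<p<\infty$, $1<\fp<n$ and $\mu\in\mathcal M$. Then exactly one convex body $K$
containing the origin satisfies
\begin{equation}\label{eq}
d\mu_\fp(K,\cdot)=c\,h_K^{p-1}d\mu,
\end{equation}
where $c=1$ if $p+\fp\ne n$, and $c=\Cp(K)$ if $p+\fp=n$.
\end{theorem}

\begin{theorem}\label{interior}
The body $K$ of Theorem \ref{main} has the origin in its interior, so that
$\mu_{p,\fp}(K,\cdot)=c\mu$, in each of the following cases.

\noindent {\rm (1)} $\mu$ is discrete, that is, has finite support. In this case $K$ is a polytope.

\noindent {\rm (2)} $p\ge n$.

\noindent {\rm (3)} $\mu$ is even. In this case $K=-K$.
\end{theorem}

Note that an even finite measure belongs to $\mathcal M$ exactly when it is not
concentrated on a great subsphere.

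\begin{theorem}\label{continuity}
Suppose $1<p<\infty$, $1<\fp<n$ and $\mu_j,\mu\in\mathcal M$. Let $K_j$ and $K$ be convex
bodies containing the origin with
\[d\mu_\fp(K_j,\cdot)=\Cp(K_j)h_{K_j}^{p-1}d\mu_j,\qquad
d\mu_\fp(K,\cdot)=\Cp(K)h_K^{p-1}d\mu .\]
If $\mu_j\to\mu$ weakly, then $K_j\to K$.
\end{theorem}

The case $p=1$, which has different hypotheses and is settled in \cite{AGHLV}, is neither
used nor reproved here.

We maximize $\Cp(Q)$ with $\int h_Q^p\,d\mu$ fixed, allowing $Q$ to be lower-dimensional.
Replacing $h_Q^p$ by $h_Q^p+t$ changes the integral linearly in $t$. The new ingredient,
Lemma \ref{key}, is that this replacement raises the capacity of a flat set faster than
linearly. So the maximizer is a convex body, and one differentiation gives the equation.
The proof needs no discrete problem, no approximation of $\mu$, no estimate for the
potential of a flat set, and no equality case of the Brunn-Minkowski inequality for
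capacity. Apart from textbook material it quotes three facts about bodies with interior
points, (C1)--(C3) below, all of which are also quoted in \cite{ZX1}.

Several ideas are borrowed. The extremum problem is Problem 3 of \cite{ZX1}, where its
solutions are obtained as limits of polytopes. The direct method goes back to Minkowski and
Aleksandrov, and for capacity to \cite{CJL,Jerison2}. The plan of excluding a flat extremal
set by thickening it appears in \cite{CJL,AGHLV}. Test functions with prescribed level
sets, and the estimate for condensers in series that underlies Lemma \ref{key}, are
classical \cite{PS,Mazya}. Variations at a body with the origin on its boundary have been
used for other functionals, for instance in \cite{XYZZ}. Our uniqueness proof is a variant
of the usual one \cite{Lutwak,HLYZ,ZX1}, and the argument for $p\ge n$ is a shortened form
of the one in \cite{HLYZ,ZX1}.

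Section 2 lists the background. Section 3 contains the test function, and Section 4 solves
the extremum problem. Theorems \ref{main} and \ref{interior} are deduced in Section 5, and
Theorem \ref{continuity} in Section 6.

\vskip 20pt
\section{\bf Preliminaries}

From now on $1<p<\infty$ and $1<\fp<n$ are fixed. We write
\[\kappa=\frac{\fp-1}{n-\fp},\qquad r_+=\max\{r,0\}.\]
Integrals with respect to measures on $\Sn$ extend over the whole sphere.

\subsection{Basics of convex bodies}

Our reference is \cite{Schneider}. Let $\mathcal Q$ be the class of compact convex sets, of
any dimension, that contain $o$. Convergence in $\mathcal Q$ means uniform convergence of
support functions on $\Sn$. Bounded sequences have convergent subsequences, and volume is
continuous. For convex bodies, surface area is monotone under inclusion and
$\int h_K\,dS(K,\cdot)=nV(K)$.

For $K\in\mathcal Q$ and $t>0$, the \emph{$L_p$ parallel body} $K+_pt\cdot B$ is the convex
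body with support function $(h_K^p+t)^{1/p}$ on $\Sn$. For $f\in C(\Sn)$, put
\[[f]=\{x\in\Rn:\ x\cdot\xi\le f(\xi)\ \text{for all }\xi\in\Sn\}.\]
If $K$ is a convex body, then so is $[h_K+tf]$ for small $|t|$.

The boundary of a convex body $K$ is locally a Lipschitz graph. Hence for each
$y\in\partial K$ there is $c_0>0$ such that
\begin{equation}\label{density}
\Hn(\partial K\cap(y+rB))\ge c_0r^{n-1}\quad\text{for small }r>0 .
\end{equation}
We include the proof of the following known fact.

\begin{lemma}\label{halfspaces}
If $K$ is a convex body and $S(K,\cdot)$ is concentrated on the Borel set $\omega$, then
$K=\{x:\ x\cdot\xi\le h_K(\xi)\text{ for all }\xi\in\omega\}$.
\end{lemma}

\begin{proof}
Let $x\notin K$. The open segments from $x$ to the points of ${\rm int}\,K$ form an open
set that meets $\partial K$. By \eqref{density}, it contains a point $y\in\partial K$ with
$\xi={\rm g}_K(y)\in\omega$. This point lies strictly between $x$ and some
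$z\in{\rm int}\,K$, and $z\cdot\xi<h_K(\xi)=y\cdot\xi$. Thus $x\cdot\xi>h_K(\xi)$. The other
inclusion is obvious.
\end{proof}

\subsection{Basics of $\fp$-capacity}

Capacity is monotone, invariant under isometries, homogeneous of degree $n-\fp$, and
positive on balls. By truncation and mollification, the infimum defining $\Cp(E)$ can be
taken over compactly supported Lipschitz functions with $u\ge1$ on $E$, or over those with
$u=1$ on $E$. If $u$ is such a function for $Q$ and $Q_j\to Q$, then for each
$\varepsilon>0$ we have $(1+\varepsilon)u\ge1$ on $Q_j$ for large $j$. Therefore
\begin{equation}\label{usc}
\limsup_{j\to\infty}\Cp(Q_j)\le\Cp(Q).
\end{equation}

For convex bodies, $\mu_\fp(sK+x,\cdot)=s^{n-\fp-1}\mu_\fp(K,\cdot)$ when $s>0$ and
$x\in\Rn$. We use the following results, in which $K$ and $L$ are convex bodies.

\vskip 6pt\noindent
(C1) \emph{Hadamard variational formula} \cite[p.~1547]{CNSXYZ}. For $f\in C(\Sn)$,
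\[\frac{d}{dt}\Big|_{t=0}\Cp([h_K+tf])=(\fp-1)\int f\,d\mu_\fp(K,\cdot).\]
This is usually stated for $o\in{\rm int}\,K$. It holds in any position, because
$[h_{K+x}+tf]=[h_K+tf]+x$.

\vskip 6pt\noindent
(C2) \emph{Minkowski inequality} \cite[p.~1549]{CNSXYZ}, the differential form of the
Brunn-Minkowski inequality of Colesanti and Salani \cite{CS}:
\[\frac{\kappa}{\Cp(K)}\int h_L\,d\mu_\fp(K,\cdot)\ge
\Big(\frac{\Cp(L)}{\Cp(K)}\Big)^{\frac1{n-\fp}}.\]
For $L=K$ both sides equal $1$, by (C1) and homogeneity.

\vskip 6pt\noindent
(C3) \emph{Lower bound} \cite[Lemma 2.18]{CNSXYZ}. There is $\gamma=\gamma(K,n,\fp)>0$ with
$|\nabla U|\ge\gamma$ almost everywhere on $\partial K$. Hence
$\mu_\fp(K,\cdot)\ge\gamma^{\fp}S(K,\cdot)$.

\vskip 6pt
Existence uses only (C1).

\vskip 20pt
\section{\bf The $\fp$-capacity of $\boldsymbol{L_p}$ parallel bodies}

Throughout this section, $K\in\mathcal Q$ has empty interior. For $t>0$, write
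$K_t=K+_pt\cdot B$ and $h_t=h_{K_t}=(h_K^p+t)^{1/p}$. Define
\[w(x)=\max_{\xi\in\Sn}\big\{(x\cdot\xi)_+^p-h_K(\xi)^p\big\},\qquad x\in\Rn .\]
This function is convex, hence locally Lipschitz. It is nonnegative because $h_K$ vanishes
somewhere on $\Sn$. Directly from the definition,
\[\{w=0\}=K,\qquad\{w\le t\}=K_t .\]

\begin{lemma}\label{energy}
$\displaystyle\int_{K_t}|\nabla w|^{\fp}dx=o(t)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Suppose $w(x)=s>0$, and let $\xi$ attain the maximum in $w(x)$. Then $x\cdot\xi=h_s(\xi)$,
so $x\in\partial K_s$ and $\xi$ is an outer normal of $K_s$ at $x$. The $C^1$ function
$y\mapsto(y\cdot\xi)_+^p-h_K(\xi)^p$ touches $w$ from below at $x$. Hence
$|\nabla w(x)|=p\,h_s(\xi)^{p-1}$ if $w$ is differentiable at $x$. Put
$a=(p-1)(\fp-1)>0$. The coarea formula \cite[Section 3.4]{EG} gives
\begin{align*}
\int_{K_t}|\nabla w|^{\fp}dx&=\int_0^t\int_{\{w=s\}}|\nabla w|^{\fp-1}d\Hn\,ds\\
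&\le p^{\fp-1}\int_0^t\Big(\int h_s^a\,dS(K_s,\cdot)\Big)ds .
\end{align*}
It remains to see that the inner integral tends to $0$ with $s$. Let $R=\max h_1$. For
$s\le1$ and $\varepsilon>0$ we have $h_s^a\le\varepsilon^a+R^ah_s/\varepsilon$, and so
\[\int h_s^a\,dS(K_s,\cdot)\le\varepsilon^a\,\Hn(\partial K_1)
+\frac{nR^a}{\varepsilon}V(K_s).\]
As $s\to0^+$, $V(K_s)\to V(K)=0$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{key}
If $K\in\mathcal Q$ has empty interior and $\Cp(K)>0$, then
\[\lim_{t\to0^+}\frac{\Cp(K_t)-\Cp(K)}{t}=\infty .\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $u$ be a compactly supported Lipschitz function equal to $1$ on $K_t$,
and put
\[v=u+\lambda(t-w)_+ .\]
Then $v$ is Lipschitz, has compact support, and equals $1+\lambda t$ on $K$. Almost
everywhere, $\nabla v=-\lambda\nabla w$ in $K_t$ and $\nabla v=\nabla u$ outside $K_t$.
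Testing the capacity of $K$ with $v/(1+\lambda t)$ and taking the infimum over $u$, we get
\[(1+\lambda t)^{\fp}\,\Cp(K)\le\Cp(K_t)+\lambda^{\fp}\int_{K_t}|\nabla w|^{\fp}dx .\]
By Lemma \ref{energy},
\[\liminf_{t\to0^+}\frac{\Cp(K_t)-\Cp(K)}{t}\ge\fp\lambda\,\Cp(K).\]
Now let $\lambda\to\infty$.
\end{proof}

\begin{remark}
A classical example explains the choice of $w$. If $p=\fp=2$ and $K$ is a disc in
$\mathbb R^3$ centered at $o$, the sets $\{w=t\}$ are the ellipsoids confocal with $K$.
These are exactly its equipotential surfaces.
\end{remark}

\vskip 20pt
\section{\bf An extremum problem for $\fp$-capacity}

For $\mu\in\mathcal M$ and $Q\in\mathcal Q$, put
\[F_\mu(Q)=\kappa\int h_Q^p\,d\mu .\]
This is positive unless $Q=\{o\}$. We show that the next two problems have one and the same
solution.

\vskip 8pt\noindent
\textbf{Problem 1.} Find a convex body $K\in\mathcal Q$ with
$d\mu_\fp(K,\cdot)=\Cp(K)h_K^{p-1}d\mu$.

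\vskip 8pt\noindent
\textbf{Problem 2.} Maximize $\Cp(Q)$ over all $Q\in\mathcal Q$ with $F_\mu(Q)=1$.
\vskip 8pt

A suitable ball is admissible in Problem 2, so any solution $K$ has $\Cp(K)>0$. By
homogeneity it satisfies
\begin{equation}\label{max}
\Cp(Q)\le\Cp(K)\,F_\mu(Q)^{\frac{n-\fp}{p}}\quad\text{for all }Q\in\mathcal Q,\ Q\ne\{o\}.
\end{equation}

\begin{lemma}\label{compact}
Suppose that $\mu_j,\mu\in\mathcal M$ and $\mu_j\to\mu$ weakly. If $Q_j\in\mathcal Q$ and
$F_{\mu_j}(Q_j)=1$, then a subsequence of $\{Q_j\}$ converges to some $Q\in\mathcal Q$ with
$F_\mu(Q)=1$. In particular, Problem 2 has a solution.
\end{lemma}

\begin{proof}
Let $r_j\eta_j$, with $r_j>0$ and $\eta_j\in\Sn$, be a point of $Q_j$ farthest from $o$.
Pass to a subsequence with $\eta_j\to\eta$. Since $h_{Q_j}(\xi)\ge r_j(\eta_j\cdot\xi)_+$,
\[r_j^{-p}\ge\kappa\int(\eta_j\cdot\xi)_+^p\,d\mu_j(\xi)\longrightarrow
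\kappa\int(\eta\cdot\xi)_+^p\,d\mu(\xi)>0 .\]
So this subsequence is bounded, and a further one converges to some $Q\in\mathcal Q$. The
support functions converge uniformly, whence $F_\mu(Q)=1$. For the last assertion, take
$\mu_j=\mu$ and a maximizing sequence, and apply \eqref{usc}.
\end{proof}

\begin{lemma}\label{euler}
Every solution $K$ of Problem 2 solves Problem 1.
\end{lemma}

\begin{proof}
We have $F_\mu(K+_pt\cdot B)=1+\kappa\mu(\Sn)t$. So \eqref{max} gives
\[\Cp(K+_pt\cdot B)\le\Cp(K)+O(t)\quad\text{as }t\to0^+ .\]
By Lemma \ref{key}, $K$ has interior points.

Let $f\in C(\Sn)$, and let $t$ be small, of either sign. The convex hull of $o$ and
$[h_K+tf]$ belongs to $\mathcal Q$, and its support function is at most $(h_K+tf)_+$. By
monotonicity and \eqref{max},
\[\Cp([h_K+tf])\le\Cp(K)\Big(\kappa\int(h_K+tf)_+^p\,d\mu\Big)^{\frac{n-\fp}{p}},\]
with equality at $t=0$. Both sides are differentiable at $t=0$: the left by (C1), and the
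right because $r\mapsto r_+^p$ is $C^1$ on $\mathbb R$. The two derivatives must agree, so
\[(\fp-1)\int f\,d\mu_\fp(K,\cdot)=(\fp-1)\,\Cp(K)\int f\,h_K^{p-1}d\mu .\]
As $f$ is arbitrary, $K$ solves Problem 1.
\end{proof}

\begin{lemma}\label{unique}
Problem 1 has at most one solution.
\end{lemma}

\begin{proof}
Let $K$ and $L$ be solutions, labelled so that $\Cp(L)\ge\Cp(K)$. Integrating their
equations against $h_K$ and $h_L$, respectively, gives $F_\mu(K)=F_\mu(L)=1$. By (C2) and
Young's inequality,
\[1\le\kappa\int h_Lh_K^{p-1}d\mu\le
\kappa\int\Big(\frac1p\,h_L^p+\frac{p-1}{p}\,h_K^p\Big)d\mu=1 .\]
Equality in Young's inequality forces $h_K=h_L$ almost everywhere with respect to $\mu$. By
(C3) and the equations, $S(K,\cdot)$ and $S(L,\cdot)$ are absolutely continuous with respect
to $\mu$. Hence both are concentrated on $\omega=\{h_K=h_L\}$, and Lemma \ref{halfspaces}
gives $K=L$.
\end{proof}

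These three lemmas prove the following.

\begin{theorem}\label{normalized}
For every $\mu\in\mathcal M$, each of Problems 1 and 2 has exactly one solution, and the two
solutions coincide.
\end{theorem}

\vskip 20pt
\section{\bf The $\boldsymbol{L_p}$ Minkowski problem for $\fp$-capacity}

Let $K^*$ be the body given by Theorem \ref{normalized}.

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $p+\fp=n$, the assertion is contained in Theorem \ref{normalized}. Suppose $p+\fp\ne n$.
If a body $L$ satisfies \eqref{eq} with a constant $c>0$, then $sL$ satisfies it with the
constant $c\,s^{n-\fp-p}$. Hence
\[K=\Cp(K^*)^{\frac1{p+\fp-n}}K^*\]
satisfies \eqref{eq} with $c=1$, and no other dilate of $K^*$ does. Conversely, let $L$
satisfy \eqref{eq} with $c=1$, and put $s=\Cp(L)^{-1/p}$. Then $s^{n-\fp-p}=\Cp(sL)$, so
$sL$ solves Problem 1. Thus $L$ is a dilate of $K^*$, and $L=K$.
\end{proof}

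\begin{proof}[\bf Proof of Theorem \ref{interior}]
By (C3) and \eqref{eq}, there is a constant $c_1$ such that
\begin{equation}\label{dominate}
dS(K,\cdot)\le c_1h_K^{p-1}d\mu .
\end{equation}

(1) By \eqref{dominate}, $S(K,\cdot)$ is concentrated on the finite set
$\{\xi\in{\rm supp}\,\mu:\ h_K(\xi)>0\}$. Lemma \ref{halfspaces} exhibits $K$ as an
intersection of finitely many half-spaces, each having $o$ in its interior.

(2) Suppose $o\in\partial K$. For almost every $x\in\partial K\cap rB$ we have
$h_K({\rm g}_K(x))=x\cdot{\rm g}_K(x)\le r$. By \eqref{density} and \eqref{dominate}, for
small $r$,
\[c_0r^{n-1}\le S(K,\{h_K\le r\})\le c_1r^{p-1}\mu(\{0<h_K\le r\}).\]
The sets $\{0<h_K\le r\}$ decrease to the empty set as $r\to0^+$. Therefore $r^{n-p}\to0$,
which means that $p<n$.

(3) If $\mu$ is even, then $-K^*$ also solves Problem 2, so $K^*=-K^*$. Its dilate $K$ is
then an origin-symmetric convex body, and $o\in{\rm int}\,K$.
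\end{proof}

\vskip 20pt
\section{\bf Continuity}

\begin{proof}[\bf Proof of Theorem \ref{continuity}]
By Theorem \ref{normalized}, $K_j$ and $K$ solve Problem 2 for $\mu_j$ and $\mu$,
respectively. By Lemma \ref{compact}, every subsequence of $\{K_j\}$ has a further
subsequence converging to some $Q\in\mathcal Q$ with $F_\mu(Q)=1$. Along it, \eqref{usc} and
the inequality \eqref{max} for $\mu_j$ give
\[\Cp(Q)\ge\limsup_j\Cp(K_j)\ge\lim_j\Cp(K)\,F_{\mu_j}(K)^{-\frac{n-\fp}{p}}=\Cp(K).\]
Thus $Q$ solves Problem 2 for $\mu$, and so $Q=K$. It follows that $K_j\to K$.
\end{proof}

\vskip 20pt
\end{document}
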